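\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\normalsize\bf APPROXIMATE CONTROLLABILITY UNDER CONE CONSTRAINTS
WITHOUT SPECTRAL EXPANSIONS AND IN FIXED TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear systems in Banach spaces whose controls lie in a convex
cone. The real-eigenvector criterion of Brammer and Shklyar for approximate
controllability is proved under one assumption on the real axis. Neither a
discrete spectrum nor an eigenvector expansion is needed, and the result is
sharp with respect to compact perturbations. We then give necessary and
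sufficient conditions for a single control time to serve all targets and all
accuracies.

The results are applied to conservative, parabolic and neutral delay
equations.
\end{abstract}

\section{Problem statement}

Throughout, $X\ne\{0\}$ and $U$ are real Banach spaces. A complex space is
treated as a real one, and spectral notions refer to the complexification.
We study the system
\begin{equation}\label{sys}
\dot x(t)=Ax(t)+Bu(t),\qquad x(0)=0,\qquad u(t)\in\Omega ,
\end{equation}
where $A$ generates a $C_0$-semigroup $S(t)$ on $X$, the operator $B:U\to X$
is bounded, and $\Omega\subseteq U$ is a convex cone containing $0$. We write
$(x,g)$ for the value of $g\in X^*$ at $x$, and $R(\lambda)=(\lambda-A)^{-1}$.
The states attainable at time $T$ form the convex cone
\[
K_\Omega(T)=\Big\{\int_0^TS(T-t)Bu(t)\,dt:\ u\in L_2([0,T],\Omega)\Big\}.
\]

\begin{definition}
System (\ref{sys}) is approximately $\Omega$-controllable if
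$\bigcup_{T>0}K_\Omega(T)$ is dense in $X$. It is approximately
$\Omega$-controllable in fixed time if $K_\Omega(T)$ is dense for some $T$.
\end{definition}

For $\dim X<\infty$ the problem was solved by Brammer \cite{Br}: apart from
unconstrained controllability, the only obstruction is a real eigenvector of
$A^*$ that has one sign on $B\Omega$. Son \cite{So90,So97} obtained
infinite-dimensional criteria covering heat and retarded equations, by
spectral decomposition of the state space. Our starting point is Shklyar's
criterion \cite[Theorem 2]{Sh96}. It assumes that
\begin{enumerate}
\item[(i)] $D(A^*)$ is dense;
\item[(ii)] the spectrum consists of isolated eigenvalues $\lambda_j$ of
finite multiplicity;
\item[(iii)] $\re\lambda_j\to-\infty$, and $S(t)$ has an asymptotic expansion
in generalized eigenvectors to every exponential order;
\item[(iv)] a function $(S(t)x,g)$ that decays faster than every exponential
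vanishes after a fixed time.
\end{enumerate}
These assumptions exclude continuous spectrum, wave equations and typical
neutral equations. Moreover, the control time in \cite{Sh96} depends on the
target and on the accuracy. For a given time, general dual conditions are
known \cite{PTZ}, but they are not spectral and do not decide whether a
suitable time exists.

We replace (i)--(iv) by the following assumption.

\medskip\noindent
{\bf (H)} For each real $\lambda$, at least one of the following holds:
\begin{enumerate}
\item[(H1)] $\lambda$ is a regular point of $A$ or a pole of $R$, of finite
or infinite rank;
\item[(H2)] $(\lambda-A)D(A)+B\Omega+E=X$ for some finite-dimensional
subspace $E$.
\end{enumerate}

Nothing is required of the nonreal spectrum. Condition (H2) is of the finite
codimension type used in optimal control \cite{LY}. It holds if the range of
$\lambda-A$ has finite codimension, or if $B\Omega$ has an interior point.

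Theorem \ref{T1} is the criterion under (H), and Theorem \ref{T2} shows its
sharpness. Theorems \ref{T3} and \ref{T4} strengthen the conclusion to
controllability in fixed time.

\section{Main results}

For $f\in U^*$ we write $f\ge_\Omega0$ if $(u,f)\ge0$ for all $u\in\Omega$.
Put
\[
G_T=\{g\in X^*:\ B^*S^*(t)g\ge_\Omega0\ \text{ for }0\le t\le T\},\qquad
G=\bigcap_{T>0}G_T .
\]
Testing with controls supported on short intervals shows that $G_T$ is the
set of functionals that are nonnegative on $K_\Omega(T)$. By the separation
theorem, $K_\Omega(T)$ is dense if and only if $G_T=\{0\}$. Likewise
(\ref{sys}) is approximately $\Omega$-controllable if and only if $G=\{0\}$;
this is \cite[Theorem 1]{Sh96}. The cone $G$ is closed and invariant under
$S^*(t)$.

\begin{definition}
A functional $g\in X^*$ is small if
$\int_0^\infty e^{\alpha t}|(S(t)Bu,g)|\,dt<\infty$ for all $\alpha\in\R$ and
$u\in\Omega$.
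\end{definition}

\begin{theorem}\label{T1}
Assume {\rm (H)}. System (\ref{sys}) is approximately $\Omega$-controllable
if and only if
\begin{enumerate}
\item[1.] $A^*$ has no eigenvector $\eta\in X^*$ with a real eigenvalue and
$B^*\eta\ge_\Omega0$;
\item[2.] $G$ contains no nonzero small functional.
\end{enumerate}

{\rm (a)} Suppose that $\|R(\lambda_k)\|\le Ce^{\tau|\lambda_k|}$ for some
$\tau\ge0$ and some real regular points $\lambda_k\to-\infty$. Fix any
$\varepsilon>0$. Then condition 2 can be replaced by the pair
\begin{enumerate}
\item[2a.] the system is approximately controllable with controls in the
linear space $\Omega-\Omega$;
\item[2b.] $g\in G_\varepsilon$ and $S^*(\varepsilon)g=0$ imply $g=0$.
\end{enumerate}
If $\tau=0$, in particular if $S$ is a group, then 2b can be omitted.

{\rm (b)} Suppose that $R$ is meromorphic in $\C$. Then condition 2 can be
replaced by the pair
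\begin{enumerate}
\item[2c.] no complex eigenvector of $A^*$ vanishes on $B\Omega$;
\item[2d.] no nonzero $g\in G$ vanishes on all generalized eigenvectors of
$A$.
\end{enumerate}
\end{theorem}

We use the Pringsheim--Landau theorem \cite[Ch.~II, \S5]{Wi}: if the Laplace
transform of a nonnegative function has a finite abscissa of convergence,
then this abscissa is a singular point. Its use to produce positive
eigenvectors is familiar from Krein--Rutman theory \cite[Appendix]{Sch}.

\medskip
{\bf Proof.} {\it Sufficiency.} Assume condition 1 and let $g\in G$. We show
that $g$ is small.

Let $(a,\infty)$, $a\ge-\infty$, be the largest interval to which
$R(\lambda)^*g$, defined for large $\lambda$, extends as a real-analytic
$X^*$-valued function $g(\lambda)$. The identity
$((\lambda-A)x,g(\lambda))=(x,g)$, $x\in D(A)$, persists on $(a,\infty)$.
Hence $g(\lambda)=R(\lambda)^*g$ at the regular points of this interval.
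Differentiating the identity, we find that
$g_n(\lambda)=(-1)^ng^{(n)}(\lambda)/n!$ belongs to $D(A^*)$ and
\begin{equation}\label{chain}
(\lambda-A^*)g_n(\lambda)=g_{n-1}(\lambda),\qquad n\ge0,\quad g_{-1}=g .
\end{equation}
By the Pringsheim--Landau theorem, for $u\in\Omega$, $s\ge0$ and $\lambda>a$,
\begin{equation}\label{lap}
(S(s)Bu,g_n(\lambda))=\int_0^\infty\frac{t^n}{n!}e^{-\lambda t}
(S(t+s)Bu,g)\,dt ,
\end{equation}
and the integral converges. Thus $g_n(\lambda)\in G$. It remains to prove
that $a=-\infty$. Suppose that $a$ is finite.

Let (H1) hold at $a$. If $R(\lambda)^*g$ had a pole of order $k\ge1$ at $a$,
then $\eta=\lim_{\lambda\downarrow a}(\lambda-a)^kg(\lambda)$ would be a
nonzero element of $G$ with $A^*\eta=a\eta$. Condition 1 forbids this. So
$g(\lambda)$ extends past $a$, a contradiction.

Let (H2) hold at $a$. We claim that for some $c>0$
\begin{equation}\label{haut}
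\|f\|\le c\|(a-A^*)f\|\quad\text{for all }f\in D(A^*)\text{ with }
B^*f\ge_\Omega0 .
\end{equation}
Otherwise there are such $f_k$ with $\|f_k\|=1$ and
$\varepsilon_k=\|(a-A^*)f_k\|\to0$. Each weak$^*$ cluster point $\eta$
satisfies $A^*\eta=a\eta$ and $B^*\eta\ge_\Omega0$, so $\eta=0$. Hence
$f_k\to0$ weakly$^*$, and $\delta_k=\|f_k|_E\|\to0$. Write any $x\in X$ as
$(a-A)v+Bu+e$ with $v\in D(A)$, $u\in\Omega$, $e\in E$. Then
\[
(x,f_k)\ge-\varepsilon_k\|v\|-\delta_k\|e\| .
\]
The same argument applies to $-x$. So the functionals
$f_k/(\varepsilon_k+\delta_k+1/k)$ are pointwise bounded, while their norms
tend to infinity. This contradicts the Banach--Steinhaus theorem and proves
(\ref{haut}).

For $a<\lambda<a+1/(2c)$, inequality (\ref{haut}) holds with $\lambda$ and
$2c$ in place of $a$ and $c$. By (\ref{chain}),
$\|g_n(\lambda)\|\le(2c)^{n+1}\|g\|$. The Taylor series of $g(\cdot)$ at
$\lambda$ therefore has radius at least $1/(2c)$, and it extends $g(\cdot)$
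past $a$. This is again a contradiction.

Thus $a=-\infty$, and $g$ is small by (\ref{lap}). Condition 2 gives $g=0$.

In case (a), formula (\ref{lap}) gives
\[
\int_0^\infty e^{|\lambda_k|t}(S(t)Bu,g)\,dt=O(e^{\tau|\lambda_k|}),
\qquad u\in\Omega .
\]
The function $(S(t)Bu,g)$ is continuous and nonnegative, so it vanishes for
$t\ge\tau$. By 2a, $S^*(\tau)g=0$, which settles the case $\tau=0$. If
$g\ne0$, take the least $j\ge1$ with $S^*(j\varepsilon)g=0$. Then
$S^*((j-1)\varepsilon)g$ violates 2b.

In case (b), the functions $(Bu,R(\lambda)^*g)$, $u\in\Omega$, are entire
because $g$ is small. At a pole of $R(\lambda)^*g$, the leading Laurent
coefficient would be an eigenvector of $A^*$ vanishing on $B\Omega$. By 2c,
$R(\lambda)^*g$ is entire. Taking residues, we see that $g$ vanishes on the
range of every spectral projection. By 2d, $g=0$.

{\it Necessity.} If $G=\{0\}$, then 2, 2a and 2d are immediate. A functional
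violating 1 or 2b belongs to $G$. So do the real and imaginary parts of an
eigenvector violating 2c. $\Box$

\medskip
Theorem 2 of \cite{Sh96} is a special case of (b). Indeed, under (iii) and
(iv), a functional $g$ vanishing on all generalized eigenvectors satisfies
$S^*(t)g=0$ for large $t$, so 2d reduces to 2b. The range condition in
\cite{Sh96} is stated with $BU$; it agrees with 2c when $\Omega-\Omega$ is
dense in $U$, and in general it must be read as 2c.

The growth assumption in (a) cannot be dropped. Take the Riemann--Liouville
semigroup of fractional integrals on $L_2[0,1]$, whose generator has empty
spectrum \cite[\S23.16]{HP}. Let $B=I$ and let $\Omega$ be the cone of
nonnegative functions. Conditions 1, 2a, 2b and 2c hold, yet all attainable
states are nonnegative.

If $\lambda-A$ has range of finite codimension for every real $\lambda$, this
remains true after any compact perturbation of $A$
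\cite[Ch.~IV, \S5]{Ka}. Theorem \ref{T1} then applies to all these
perturbations and to all $B$ and $\Omega$. In Hilbert space no other
generator has this property.

\begin{theorem}\label{T2}
Let $X$ be a Hilbert space, and let the range of $\lambda_0-A$ have infinite
codimension for some real $\lambda_0$. For every $\varepsilon>0$ there are a
compact operator $L$ with $\|L\|<\varepsilon$ and a closed convex cone
$\Omega\subset X$ such that $\dot x=(A+L)x+u$ satisfies conditions 1 and 2,
but is not approximately $\Omega$-controllable.
\end{theorem}

{\bf Proof.} Suppose that $\lambda_0-A^*$ were bounded below on the part of
$D(A^*)$ orthogonal to finitely many vectors of $D(A^*)$. It would then have
closed range and finite-dimensional kernel, and by the closed range theorem
the range of $\lambda_0-A$ would have finite codimension.

We can therefore choose orthonormal $e_k\in D(A^*)$ and a strictly increasing
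sequence $\lambda_k\to\lambda_0$, $k\ge1$, with
$\sum\|\lambda_ke_k-A^*e_k\|<\varepsilon$. Define $L$ by
\[
L^*x=\sum(x,e_k)(\lambda_ke_k-A^*e_k).
\]
Then $L$ is compact, $\|L\|<\varepsilon$ and $(A+L)^*e_k=\lambda_ke_k$. The
closed convex cone
\[
\Gamma=\Big\{\sum c_ke_k\in X:\ 0\le c_k\le2c_{k+1}\text{ for all }k\Big\}
\]
contains $\sum2^{-k}e_k$. It is invariant under the adjoint semigroup, because
the $\lambda_k$ increase. Let $\Omega$ be its dual cone. Then
$G=\Gamma\ne\{0\}$, so the system is not controllable.

A nonzero $g\in\Gamma$ has infinitely many positive coordinates $c_k$, so it
is not an eigenvector. It is not small, since $u=e_k\in\Omega$ gives the
function $c_ke^{\lambda_kt}$. $\Box$

\medskip
We turn to fixed time; assumption (H) is no longer in force. For a finite
real measure (or a function) $\mu$ with compact support put
\[
\hat\mu(z)=\int e^{zt}\,d\mu(t),\qquad S[\mu]x=\int S(t)x\,d\mu(t).
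\]
In the second formula the support must lie in $[0,\infty)$. We have
$S[\mu_1*\mu_2]=S[\mu_1]S[\mu_2]$.

\begin{definition}
An annihilator of $S$ is a nonzero finite real measure $\mu$ with compact
support in $[0,\infty)$ such that $S[\mu]=0$.
\end{definition}

Consider two properties of the semigroup.
\begin{enumerate}
\item[(F)] For all $U$, $B$ and $\Omega$, approximate
$\Omega$-controllability implies approximate $\Omega$-controllability in
fixed time.
\item[(P)] $S[\mu]$ has finite rank for some probability measure $\mu$ with
compact support in $[0,\infty)$.
\end{enumerate}
The link between them is modelled on the use of positive orthogonal functions
in the oscillation theory of almost periodic functions \cite{CH,HK,De}.

\begin{theorem}\label{T3}
\begin{enumerate}
\item {\rm (P)} implies {\rm (F)}.
\item If $A$ has compact resolvent and its generalized eigenvectors span a
dense subspace, then {\rm (F)} and {\rm (P)} are equivalent.
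\item Let $U=\R^m$. If (\ref{sys}) is approximately $\Omega$-controllable in
fixed time for every closed convex cone $\Omega$ with nonempty interior, then
$S$ has a nonnegative annihilator. For $m=1$ it is enough to assume this for
$\Omega=\R_+$.
\end{enumerate}
\end{theorem}

{\bf Proof.} 1. Let $\mu$ be as in (P), with support in $[0,\ell]$, and let
$G=\{0\}$. The range $Y$ of $S[\mu]^*$ is finite-dimensional. By compactness
of its unit sphere, $G_{T_0}\cap Y=\{0\}$ for some $T_0\ge\ell$.

Let $g\in G_{T_0+\ell}$. Then $S[\mu]^*g\in G_{T_0}\cap Y$, so
$S[\mu]^*g=0$. For $u\in\Omega$, the function $f(t)=(S(t)Bu,g)$ therefore
satisfies
\[
\int f(t+s)\,d\mu(s)=0\quad(t\ge0),\qquad f\ge0\ \text{ on }[0,2\ell].
\]
Fix $s_0$ in the support of $\mu$. It follows that $f=0$ on $[s_0,s_0+\ell]$.
Hence $f(s_0+\cdot)$, regarded as a function on $[0,\infty)$, has zero
convolution with the image of $\mu$ under $s\mapsto\ell-s$. Convolution on a
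half-line has no zero divisors (Titchmarsh's theorem), so $f=0$ on
$[s_0,\infty)$. Thus $f\ge0$ everywhere, and $g\in G=\{0\}$.

2. Suppose that (P) fails; then $\dim X=\infty$. Let $Y_1,Y_2,\dots$ be the
real spectral subspaces, each belonging to a real eigenvalue or to a
conjugate pair. We construct disjoint finite blocks of them, with sums $X_n$,
and nonzero $g_n\in X_n^*$, such that $\dot x=Ax+u$ is approximately
controllable in $X_n$ with controls in
\[
C_n=\{x\in X_n:\ (S(t)x,g_n)\ge0\text{ for }0\le t\le n\}.
\]

If there are infinitely many real eigenvalues, let $X_n$ belong to two of
them. Put $g_n=\eta+\eta'$, where $\eta$ and $\eta'$ are corresponding
eigenvectors of the adjoint. The dual cone of $C_n$ is generated by $g_n$ and
$S^*(n)g_n$. It contains no nonzero forward orbit, since along an orbit the
ratio of the two coordinates tends to $0$ or $\infty$.

If there are finitely many real eigenvalues, choose $N$ beyond their indices
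and beyond the blocks already used. No probability measure $\mu$ on $[0,n]$
has $S[\mu]=0$ on all $Y_k$ with $k>N$, since by completeness $S[\mu]$ would
have finite rank. By weak$^*$ compactness, the same is true for some finite
block $X_n=Y_{N+1}+\dots+Y_{N'}$. Choose $b\in X_n$ whose minimal polynomial
is that of $A|_{X_n}$. On $X_n$ each $S[\mu]$ is a polynomial in $A$, so
$S[\mu]b\ne0$ for all these $\mu$. Separation gives $g_n$ with
$(S(t)b,g_n)>0$ on $[0,n]$. Then $C_n$ has nonempty interior and $A|_{X_n}$
has no real eigenvalue, so Theorem \ref{T1}(a) applies.

Now take $U=X$ and $B=I$. Let $\Omega$ consist of the finite sums of elements
of the cones $C_n$ and of the unused spaces $Y_k$. The closed attainable cone
contains every $Y_k$, so it equals $X$. However, $g_n$ composed with the
spectral projection onto $X_n$ is a nonzero element of $G_n$. So (F) fails.

3. Let $b_1,\dots,b_m$ be the columns of $B$, and let
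\[
V_j=\{v\in\R^m:\ v_j=1,\ |v_i|\le1/m!\text{ for }i\ne j\}.
\]
Choose $T$ such that $G_T=\{0\}$ for each of the cones $\R_+V_j$. Then $0$
cannot be strictly separated from the compact set
$\{S(t)Bv:\ 0\le t\le T,\ v\in V_j\}$. So $\int S(t)Bv\,d\pi_j(t,v)=0$ for
some probability measure $\pi_j$ on $[0,T]\times V_j$.

Let $M_{ij}$ be the projection of $v_i\,d\pi_j$ to $[0,T]$. Then $M_{jj}$ is
a probability measure, $|M_{ij}|\le M_{jj}/m!$ for $i\ne j$, and
$\sum_iS[M_{ij}]b_i=0$. Let $\mu=\det(M_{ij})$, with convolution as the
product. Expanding the determinant gives
\[
\mu\ge\Big(1-\frac{m!-1}{m!}\Big)M_{11}*\dots*M_{mm},
\]
so $\mu$ is nonnegative and nonzero. By Cramer's rule $S[\mu]b_i=0$ for all
$i$. The orbits of the $b_i$ span a dense subspace, so $S[\mu]=0$. $\Box$

\medskip
Property (P) still involves a sign constraint. The next theorem removes it:
an annihilator of arbitrary sign is enough. Put
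\[
\Theta=\{z\in\C:\ |\im z|\le|\re z|\}.
\]

\begin{theorem}\label{T4}
Let $S$ have an annihilator. Then $R$ is meromorphic in $\C$; denote by
$\nu(\lambda)$ the order of its pole at $\lambda$. Suppose that the
generalized eigenvectors of the real eigenvalues span a finite-dimensional
space, and that
\begin{equation}\label{sum}
\sum_{\lambda\in(\sigma(A)\cap\Theta)\setminus\R}
\frac{\nu(\lambda)}{|\im\lambda|}<\infty .
\end{equation}
Then {\rm (P)} holds. Consequently, for all $B$ and $\Omega$, the conditions
of Theorem \ref{T1} are necessary and sufficient for approximate
$\Omega$-controllability in fixed time.
\end{theorem}

The main step is the following lemma. Nonnegative convolution multiples were
studied in \cite{DE,KV}, and saddle point proofs of positivity appear in
\cite{DA,BE}. In contrast to \cite{KV}, we make no assumption on the sign of
$\varphi$ near the ends of its support.

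\begin{lemma}\label{L1}
Let $\varphi$ be a real continuous function with compact support such that
$F=\hat\varphi$ has no zeros in $\Theta$. Then there is a continuous
$\psi\ge0$ with compact support such that $\varphi*\psi$ is nonzero and does
not change sign.
\end{lemma}

{\bf Proof.} Normalize $\varphi$ so that $F>0$ on $\R$ and $|F|\le1$ on
$i\R$. For real $x,y$ and a nonnegative sequence $k=(k_j)_{j\ge0}$ put
$d_j=|x|+2^j$ and
\[
W_k(x)=\sum_j\frac{k_j}{d_j^2},\qquad
Q_k(x,y)=\sum_jk_j\min\Big(1,\frac{y^2}{d_j^2}\Big).
\]

{\it Step 1.} We find $\delta\in(0,1/12]$ and $k$ with
$\sum2^{-j}k_j<\infty$ such that, for all real $x$ and $y$,
\begin{equation}\label{est}
|(\log F)''(z)|\le W_k(x)\quad(|z-x|\le\delta d_0),\qquad
\log\frac{|F(x+iy)|}{F(x)}\le Q_k(x,y).
\end{equation}

The function $F$ has exponential type and is bounded on $i\R$. Its Nevanlinna
representation in the right half-plane \cite[Lectures 14--16]{Le} reads
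\[
\log|F(z)|=b\re z-\int P(z,\zeta)\,d\rho(\zeta),\qquad
\int\frac{d\rho(\zeta)}{(1+|\zeta|)^2}<\infty ,
\]
with $b\in\R$. The positive measure $\rho$ equals
$-\pi^{-1}\log|F(is)|\,ds$ on $i\R$ and has mass $2\re\zeta$ at each zero
with $\re\zeta>0$, counted with multiplicity. The kernel is
\[
P(z,\zeta)=\re\frac1{z-\zeta}\quad(\re\zeta=0),\qquad
P(z,\zeta)=\frac1{2\re\zeta}\log\Big|\frac{z+\bar\zeta}{z-\zeta}\Big|
\quad(\re\zeta>0),
\]
and it is nonnegative for $\re z>0$. Off the horizontal segment
$[-\bar\zeta,\zeta]$ we have $P=\re f_\zeta$, where $f_\zeta(z)$ is the mean
of $1/(z-w)$ over $w$ in that segment.

Let $x\ge1$ and $D=x+|\zeta|$. Since $F$ has no zeros in $\Theta$, the points
of the segment satisfy $|\re w|\le|\im w|$ and $|\im w|\ge|\zeta|/\sqrt2$.
Hence $|x-w|\ge\max(x,|\zeta|)/\sqrt2\ge D/3$. With absolute constants $C$,
this gives
\[
P(x,\zeta)\le 3/D,\qquad |f_\zeta''(z)|\le C/D^3\quad(|z-x|\le D/6).
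\]
Taylor's formula for $|y|\le D/6$, and $P\ge0$ for the other $y$, yield
\[
P(x,\zeta)-\tfrac12\big(P(x+iy,\zeta)+P(x-iy,\zeta)\big)
\le\frac CD\min\Big(1,\frac{y^2}{D^2}\Big).
\]
As $|F(x+iy)|$ is even in $y$, we obtain, for $|z-x|\le x/6$ and all $y$,
\[
|(\log F)''(z)|\le C\int\frac{d\rho}{D^3},\qquad
\log\frac{|F(x+iy)|}{F(x)}\le
C\int\min\Big(1,\frac{y^2}{D^2}\Big)\frac{d\rho}D .
\]
On the set $Z_j=\{2^j\le1+|\zeta|<2^{j+1}\}$ we have $D\ge2^j$ and
$D\ge d_j/2$. So (\ref{est}) holds for $x\ge1$ with
$k_j=4C\,2^{-j}\rho(Z_j)$, and $\sum2^{-j}k_j<\infty$.

For $x\le-1$ apply the same argument to $F(-z)$ and add the two sequences.
Finally, $\log F$ is analytic near $[-1,1]$ and real on it, and $F$ is bounded
in the strip $|\re z|\le1$. So (\ref{est}) holds for $|x|\le1$ after
decreasing $\delta$ and increasing $k_0$.

{\it Step 2.} We construct $\psi$. Let $s(z)=\sinh z/z$. The inequalities
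$\sin^2y\le y^2/(1+y^2/3)$ and $\sinh^2x\ge x^2(1+x^2/3)$ give
\[
\Big|\frac{s(x+iy)}{s(x)}\Big|^2
=\frac{x^2+x^2\sin^2y/\sinh^2x}{x^2+y^2}
\le\frac{3+x^2}{3+x^2+y^2}\le\Big(1+\frac{y^2}{3d_0^2}\Big)^{-1}.
\]
Also $(\log s)''(z)=z^{-2}-\sinh^{-2}z$ is bounded by $C_0/d_0^2$ for
$|z-x|\le d_0/12$, with an absolute constant $C_0$. By scaling, the functions
$s_j(z)=s(2^{-j}z)$ satisfy
\[
\log\frac{|s_j(x+iy)|}{s_j(x)}\le-\frac18\min\Big(1,\frac{y^2}{d_j^2}\Big),
\qquad
|(\log s_j)''(z)|\le\frac{C_0}{d_j^2}\quad(|z-x|\le d_j/12).
\]

Put $n_j=\lceil16k_j\rceil$ for $j\ge1$, and let $n_0=N\ge1+16k_0$ be a large
integer. Define
\[
H(z)=F(z)\,s(z)^2\prod_{j\ge0}s_j(z)^{n_j}.
\]
Each $s_j$ is the transform of the uniform distribution on
$[-2^{-j},2^{-j}]$, and $\sum2^{-j}n_j<\infty$. Thus $H=\hat q$ with
$q=\varphi*\psi$, where $\psi$ is a continuous probability density with
compact support.

Write $r=d_0$, $V=r^2W_n(x)$ and $\Lambda=\log H$. Then $V\ge N$. Since
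$d_j\ge r$, we have $Q_n(x,y)\ge V\min(1,y^2/r^2)$. Together with
(\ref{est}) this gives
\begin{equation}\label{H1}
\frac{|H(x+iy)|}{H(x)}\le\Big(1+\frac{y^2}{3r^2}\Big)^{-1}
\exp\Big(-\frac V{16}\min\Big(1,\frac{y^2}{r^2}\Big)\Big),
\end{equation}
\begin{equation}\label{H2}
|\Lambda''(z)|\le C_1V/r^2\qquad(|z-x|\le\delta r).
\end{equation}
The constants $C_1=1+3C_0$ and $\delta$ do not depend on $N$ or $x$.

{\it Step 3.} We show that $q\ge0$ for large $N$. By Fourier inversion,
\begin{equation}\label{inv}
e^{xt}q(t)=\frac1{2\pi}\int H(x+iy)e^{-iyt}\,dy\qquad(x,t\in\R).
\end{equation}
Take $t=\Lambda'(x)$, substitute $y=r\xi/\sqrt V$, and put
$\Phi(\xi)=H(x+iy)e^{-iyt}/H(x)$. By (\ref{H1}),
\[
|\Phi(\xi)|\le e^{-\xi^2/16}\quad(|\xi|\le\sqrt V),\qquad
\int_{|\xi|>\sqrt V}|\Phi|\,d\xi\le\pi\sqrt{3V}\,e^{-V/16}.
\]
By (\ref{H2}) and Cauchy's estimate for $\Lambda'''$,
\[
\log\Phi(\xi)=-\gamma\xi^2/2+O(|\xi|^3/\sqrt V)\qquad
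(|\xi|\le\delta\sqrt V/2),
\]
where $\gamma=r^2\Lambda''(x)/V$ and the implied constant depends only on
$C_1$ and $\delta$. The bound on $|\Phi|$ and (\ref{H2}) show that
$1/8\le\gamma\le C_1$. Since $V\ge N$, it follows that
\[
\int\Phi\,d\xi-\sqrt{2\pi/\gamma}\longrightarrow0\qquad(N\to\infty)
\]
uniformly in $x$. Fix $N$ so large that $\int\Phi\,d\xi>0$ for all $x$. Then
$q>0$ on the range $(t_-,t_+)$ of the increasing function $\Lambda'$.

If $t>t_+$, then (\ref{H1}) and (\ref{inv}) give, for $x>0$,
\[
|q(t)|\le(1+x)H(x)e^{-xt}\le(1+x)H(0)e^{-x(t-t_+)}.
\]
Letting $x\to\infty$, we get $q(t)=0$. In the same way $q(t)=0$ for $t<t_-$.
By continuity $q\ge0$ everywhere. $\Box$

\medskip
{\bf Proof of Theorem \ref{T4}.} After convolution with a test function, we
may take the annihilator to be $\varphi\in C_c^\infty(0,\ell)$. Put
$F=\hat\varphi$. The entire operator function
\[
Q(\lambda)=\int\varphi(t)\int_0^te^{\lambda(t-s)}S(s)\,ds\,dt
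\]
commutes with $A$ and satisfies $(\lambda-A)Q(\lambda)=F(\lambda)I$. So
$R=Q/F$ is meromorphic, and $F$ vanishes to order at least $\nu(\lambda)$ at
each pole $\lambda$. Let $P_\lambda$ be the spectral projection. Since
$(A-\lambda)^{\nu(\lambda)}P_\lambda=0$,
\begin{equation}\label{proj}
P_\lambda S[\mu]=0\quad\text{if $\hat\mu$ vanishes at $\lambda$ to order at
least }\nu(\lambda).
\end{equation}

Split off the finite-dimensional spectral subspace of the real eigenvalues.
It suffices to find a nonnegative annihilator on the complementary spectral
subspace. We may therefore assume that $A$ has no real spectrum.

If a real polynomial $p$ divides $F$, then $F/p=\hat\chi$ for a real
$\chi\in C_c^\infty(0,\ell)$, and integration by parts gives
$p(A)S[\chi]=S[\varphi]=0$. Since $A$ is invertible, we may divide out a zero
at the origin and assume $F(0)\ne0$.

List the zeros of $F$ in $\Theta$, with multiplicity, by real factors $p_j$.
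A real zero gives $1-z/\lambda$, and a conjugate pair gives
$(1-z/\lambda)(1-z/\bar\lambda)$. We have $|p_j(iy)|\ge1$, because
$\re\lambda^2\ge0$ in $\Theta$. The Blaschke condition in the two half-planes
gives $\sum1/|\lambda|<\infty$ over these zeros. So $\prod p_j$ converges
locally uniformly.

Define $\varphi_n$ by $\hat\varphi_n=F/(p_1\cdots p_n)$. By dominated
convergence on $i\R$, the $\varphi_n$ converge uniformly to a continuous
function $\varphi_\infty$ supported in $[0,\ell]$. Its transform
$F/\prod p_j$ has no zeros in $\Theta$.

Next we restore the zeros that the spectrum requires. For each eigenvalue
$\lambda=a+ib\in\Theta$ with $b>0$, mark the first $\nu(\lambda)$ factors
$p_j$ that vanish at $\lambda$. For such a factor let $\mu_j$ be the
probability measure proportional to
\begin{equation}\label{two}
\delta_0+e^{-\pi a/b}\delta_{\pi/b}.
\end{equation}
Its transform vanishes at $\lambda$ and $\bar\lambda$. For the unmarked
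factors put $\mu_j=\delta_0$. By (\ref{sum}), $\mu_1*\dots*\mu_n$ converges
weakly to a probability measure $\mu_\infty$, and all the supports lie in one
bounded interval.

Let $\chi_n=\varphi_n*\mu_1*\dots*\mu_n$. Its transform vanishes to order at
least $\nu(\lambda)$ at every pole, so $P_\lambda S[\chi_n]=0$ by
(\ref{proj}). On the other hand $(p_1\cdots p_n)(A)S[\chi_n]=0$, so the range
of $S[\chi_n]$ lies in a finite sum of ranges of the $P_\lambda$. Hence
$S[\chi_n]=0$, and in the limit $S[\varphi_\infty*\mu_\infty]=0$.

Apply Lemma \ref{L1} to $\varphi_\infty$, and translate $\psi$ so that its
support lies in $[0,\infty)$. Then $\varphi_\infty*\psi*\mu_\infty$ is an
annihilator of constant sign. This proves (P). The last assertion follows from
Theorems \ref{T1} and \ref{T3}, since (H1) holds at every real point. $\Box$

\medskip
For groups we obtain a criterion with no standing assumption.

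\begin{corollary}\label{C1}
Let $S$ be a $C_0$-group and $U=\R^m$. System (\ref{sys}) is approximately
$\Omega$-controllable in fixed time for every closed convex cone with nonempty
interior (for $m=1$, equivalently, for $\Omega=\R_+$) if and only if
\begin{enumerate}
\item it is approximately controllable without constraints;
\item $A$ has no real eigenvalue;
\item $S$ has an annihilator.
\end{enumerate}
\end{corollary}

{\bf Proof.} {\it Sufficiency.} The resolvent is meromorphic and has no real
poles, so Theorem \ref{T1}(a) gives approximate $\Omega$-controllability. The
spectrum is discrete and lies in a vertical strip. Hence the sum (\ref{sum})
has finitely many terms, and Theorem \ref{T4} applies.

{\it Necessity.} Condition 1 is clear. Theorem \ref{T3} gives a nonnegative
annihilator $\mu$. Its transform vanishes at every eigenvalue and is positive
on $\R$. $\Box$

\section{Examples}

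{\it Example 1.} Let $A$ be skew-adjoint and boundedly invertible in a Hilbert
space. This covers the wave equation with Dirichlet conditions in a bounded
domain, and the Klein--Gordon equation in $\R^d$, whose spectrum is
continuous. By Theorem \ref{T1}(a), approximate controllability with controls
in $\Omega$ is equivalent to that with controls in $\Omega-\Omega$.

Now let $U=\R$. By the spectral theorem, $S[\mu]=0$ means that $\hat\mu$
vanishes on $\sigma(A)$. By the Beurling--Malliavin theorem \cite{BM}, a real
sequence lies in the zero set of the Fourier transform of a nonzero compactly
supported function if and only if its Beurling--Malliavin density is finite.
Since $\sigma(A)$ is symmetric, the function can be taken real. Corollary
\ref{C1} therefore gives the following result.

\begin{corollary}
Let $A$ be skew-adjoint and $Bu=bu$, $u\in\R$. System (\ref{sys}) is
approximately $\R_+$-controllable in fixed time if and only if the orbit of
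$b$ spans a dense subspace and $\sigma(A)=\{i\omega_k\}$, where $(\omega_k)$
is a discrete sequence of nonzero numbers with finite Beurling--Malliavin
density.
\end{corollary}

The density condition holds for separated frequencies, as for strings and
beams. It fails for the Dirichlet wave equation in a bounded domain of
dimension at least two. Indeed, a cyclic vector forces simple eigenvalues, and
by Weyl's law their counting function grows faster than linearly.

\medskip
{\it Example 2.} Let $X$ be the space of real $L_2$ functions with mean zero
on the circle. For $\beta>0$ let
\[
Ae^{ik\xi}=\lambda_ke^{ik\xi},\qquad
\lambda_k=-k^2+i\,{\rm sign}(k)|k|^\beta,\qquad k\ne0 .
\]
The values $\beta=1$ and $\beta=3$ give $Ax=x_{\xi\xi}+x_\xi$ and
$Ax=x_{\xi\xi}-x_{\xi\xi\xi}$. Let $Bu=bu$, where the Fourier coefficients of
$b\in X$ with $k\ne0$ are all nonzero.

\begin{theorem}
This system is approximately $\R_+$-controllable for every $\beta>0$. It is
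so in fixed time if and only if $\beta>1$.
\end{theorem}

{\bf Proof.} The first assertion follows from Theorem \ref{T1}(b). If
$\beta>1$, the convolution of the normalized measures (\ref{two}) over all
$k\ge1$ is a nonnegative annihilator, and Theorem \ref{T3} applies.

Let $\beta\le1$ and suppose that the system is controllable in fixed time. By
Theorem \ref{T3} there is a probability measure $\mu$ on some $[0,T]$ with
$\hat\mu(\lambda_k)=0$ for all $k$. On $\R$ the function
$\Lambda=\log\hat\mu$ is convex and $0\le\Lambda'\le T$. Also
$\log|\hat\mu(z)|\le\Lambda(\re z)$. Jensen's formula in the disc
$|z+k^2|\le2k$ gives
\[
\log2\le\frac1{2\pi}\int_0^{2\pi}\Lambda(-k^2+2k\cos\theta)\,d\theta
-\Lambda(-k^2)\le k\big[\Lambda'(-k^2+2k)-\Lambda'(-k^2-2k)\big].
\]
Each point lies in at most three of the intervals $[-k^2-2k,-k^2+2k]$. Hence
$\sum_{k\ge1}(\log2)/k\le3T$, which is impossible. $\Box$

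\medskip
An annihilator exists for every $\beta$, because exponentials with
$\sum1/|\lambda_k|<\infty$ are incomplete on every interval (Schwartz's
theorem, see \cite{Re}). The case $\beta=1$ thus shows that $|\im\lambda|$ in
(\ref{sum}) cannot be replaced by any higher power.

\medskip
{\it Example 3.} Consider the neutral system
\begin{equation}\label{neu}
\frac d{dt}\Big[x(t)-\sum_{i=1}^ND_ix(t-h_i)\Big]
=\sum_{i=0}^NA_ix(t-h_i)+B_0u(t),\qquad u(t)\in\Omega=\R_+^m,
\end{equation}
where $x(t)\in\R^n$, $N\ge1$, and the delays $0=h_0<h_1<\dots<h_N=h$ are
arbitrary. Every finitely generated cone reduces to $\R^m_+$ by a change of
$B_0$.

Let $w(t)$ be the expression in brackets. The state $(w(t),x(t+\cdot))$
evolves in $X=\R^n\times L_2([-h,0],\R^n)$. The generator has compact
resolvent and is given by $A(v,f)=(\sum A_if(-h_i),f')$ on the pairs with
$f\in H^1$ and $v=f(0)-\sum D_if(-h_i)$; see \cite{BHS,Sa}. We have $B=JB_0$,
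where $Jv=(v,0)$. Put
\[
\Delta(\lambda)=\lambda\Big(I-\sum_{i=1}^ND_ie^{-\lambda h_i}\Big)
-\sum_{i=0}^NA_ie^{-\lambda h_i}.
\]

\begin{theorem}\label{T6}
System (\ref{neu}) is approximately $\Omega$-controllable if and only if
\begin{enumerate}
\item[{\rm (N1)}] ${\rm rank}\,[\Delta(\lambda),B_0]=n$ for all
$\lambda\in\C$;
\item[{\rm (N2)}] $\Delta(\lambda)\R^n+B_0\R_+^m=\R^n$ for all
$\lambda\in\R$;
\item[{\rm (N3)}] $(\lambda D_N+A_N)\R^n+B_0\R_+^m=\R^n$ for all sufficiently
negative $\lambda$.
\end{enumerate}
In that case it is approximately $\Omega$-controllable in fixed time.
\end{theorem}

For retarded systems ($D_i=0$), criteria of this kind are due to Shklyar
\cite{Sh85,Sh96} and Son \cite{So90,So97}. For neutral systems without
constraints see \cite{Sa}.

\medskip
{\bf Proof.} For $c\in\C^n$ let $E_\lambda c$ be the element of $D(A)$ with
$f(\theta)=e^{\lambda\theta}c$. Then
\begin{equation}\label{El}
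(\lambda-A)E_\lambda c=J\Delta(\lambda)c .
\end{equation}
The ranges of $\lambda-A$ and $J$ together span the space, and $Jv$ lies in
the first range exactly when $v$ lies in the range of $\Delta(\lambda)$. So
$J^*$ maps $\ker(\lambda-A^*)$ bijectively onto $\ker\Delta(\lambda)^T$.
Therefore (N1) and (N2) are conditions 2c and 1 of Theorem \ref{T1}.

{\it Sufficiency.} Let $g\in G$. By the proof of Theorem \ref{T1},
$R(\lambda)^*g$ is entire and lies in $G$ for real $\lambda$. The function
$Y(\lambda)=J^*R(\lambda)^*g$ is the Laplace transform of the continuous
function $y(t)=J^*S^*(t)g$. By (\ref{El}),
\begin{equation}\label{Y}
\Delta(\lambda)^TY(\lambda)=E_\lambda^*g .
\end{equation}
An entire quotient of functions of exponential type has exponential type. So
$Y$ has exponential type, and $y$ has compact support by the Paley--Wiener
theorem.

By (N3), the minimum of $|(\lambda D_N+A_N)^Tv|$ over unit vectors with
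$B_0^Tv\ge0$ is positive for sufficiently negative $\lambda$. (If there are no
such vectors, then $Y=0$.) This minimum is a semialgebraic function of
$\lambda$, so it is eventually at least $|\lambda|^{-k}$ for some $k$. As
$\lambda\to-\infty$,
\[
\Delta(\lambda)=-e^{|\lambda|h}(\lambda D_N+A_N)
+O(|\lambda|e^{|\lambda|h_{N-1}}),\qquad \|E_\lambda\|=O(e^{|\lambda|h}).
\]
Since $B_0^TY(\lambda)\ge0$, equation (\ref{Y}) gives
$Y(\lambda)=O(|\lambda|^k)$. If $y\ne0$, then
$\limsup_{\lambda\to-\infty}|\lambda|^{-1}\log|Y(\lambda)|$ equals the right
endpoint of the support of $y$ \cite{Le}, which is positive. Hence $y=0$.

Thus $g$ vanishes on all states attainable with $B_0=I$ and unconstrained
controls. Every smooth $x(t)$ vanishing for $t\le0$ is a trajectory of that
system, so these states are dense. Hence $g=0$.

{\it Necessity.} Only (N3) remains. Suppose that the cone
\[
\{v:\ (\lambda D_N+A_N)^Tv=0,\ B_0^Tv\ge0\}
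\]
is nonzero along a sequence $\lambda\to-\infty$. Its intersection with some
orthant then has an extreme ray. This ray is spanned by a vector of signed
minors of $n-1$ independent active constraints. There are finitely many such
vectors, and each is polynomial in $\lambda$. So one nonzero polynomial vector
$p$ works along a subsequence. It follows that
$(\lambda D_N+A_N)^Tp(\lambda)\equiv0$, and that $B_0^Tp(\lambda)\ge0$ for
all sufficiently negative $\lambda$.

For $t\ge0$ put $y(t)=p(d/dt)(\varepsilon-t)_+^K$, where $K=\deg p+2$ and
$0<\varepsilon<h-h_{N-1}$. Then $y\ne0$ and $D_N^T\dot y+A_N^Ty=0$. Each
nonzero component of $B_0^Tp$ has leading term $c(-\lambda)^d$ with $c>0$. So
$B_0^Ty\ge0$ if $\varepsilon$ is small.

Take a solution of (\ref{neu}) with zero initial state, extended by zero to
$t<0$. Integration by parts gives
\begin{multline*}
\int_0^\varepsilon B_0u(T-t)\cdot y(t)\,dt=w(T)\cdot y(0)\\
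+\int_0^\varepsilon\Big[w(T-t)\cdot\dot y(t)
-\sum_{i=0}^NA_ix(T-t-h_i)\cdot y(t)\Big]dt .
\end{multline*}
After $w(T-t)$ is expanded, the terms containing $x(T-t-h)$ cancel. The
right-hand side is then a bounded functional $g$ of the state at time $T$,
independent of $T$. The same identity with $B_0=I$ and arbitrary $u$ shows
that $g\ne0$. The left-hand side is nonnegative for $u\ge0$, so the system is
not approximately $\Omega$-controllable.

{\it Fixed time.} We have
$\det\Delta(\lambda)=\sum q_k(\lambda)e^{-\tau_k\lambda}\not\equiv0$, with
polynomials $q_k$ and distinct $\tau_k\in[0,nh]$. For large $\lambda\in\Theta$
one of the two extreme terms dominates. So $\Theta$ contains only finitely
many eigenvalues.

Take a nonzero real $\rho\in C_c^\infty(nh,\infty)$, and define $\varphi$ and
$\chi$ by $\hat\varphi=\hat\rho\det\Delta$ and
$\hat\chi=\hat\rho\,{\rm adj}\,\Delta$. They are supported in $(0,\infty)$ and
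$(h,\infty)$ respectively, and $\hat\chi\Delta=\hat\varphi I$. For
$-h\le\theta\le0$, multiply the homogeneous equation by $\chi(t-\theta)$ and
integrate. This gives $\int\varphi(t)x(t+\theta)\,dt=0$ for every solution
starting in $D(A)$. So $\varphi$ is an annihilator, and Theorem \ref{T4}
applies. $\Box$

\section{Conclusion}

The criterion of \cite{Sh96} extends to all semigroups satisfying a condition
on the real axis. In Hilbert space, finite codimension of the ranges of
$\lambda-A$, $\lambda\in\R$, is exactly what makes the criterion valid for all
cones and all compact perturbations.

A fixed control time is governed by compactly supported annihilators. For
groups with a nonnegative scalar control, and for neutral systems with
finitely generated cones, the resulting conditions are necessary and
sufficient. For general semigroups we do not claim that (\ref{sum}) is
necessary, and we have not computed the least control time.

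\end{document}
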